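\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\eps{\varepsilon}
\def\a{\alpha}
\def\b{\beta}
\def\lam{\lambda}
\def\tn{\widetilde n}
\def\tp{\widetilde p}
\def\tcut{t_{\operatorname{cut}}}
\def\tmax{t_{\operatorname{Max}}}
\def\tabn{t_{\operatorname{abn}}}
\newcommand{\SE}{\operatorname{SE}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\spn}{\operatorname{span}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\title{Cut time and optimal synthesis\\ in the Markov--Dubins problem in space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shortest paths of bounded curvature with prescribed endpoints and end directions are studied in $\R^N$, $N\ge3$. For all boundary conditions, the shortest path is shown to be unique up to the isometries that fix these conditions.

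A necessary and sufficient condition for global optimality is obtained. It consists of an explicit second order test and a comparison with abnormal extremals. The cut time of a normal helicoidal extremal is shown to be the smaller of two instants: its first Maxwell time for reflections, and its first meeting with a shorter abnormal extremal.

If the endpoints are more than $4\pi$ turning radii apart, the comparison is unnecessary, and the optimal synthesis is given by an elementary inequality. For arbitrary endpoints, the minimal length is expressed through a one-parameter family of semidefinite programs.
\end{abstract}

\tableofcontents

\section{Introduction}

This work deals with the Markov--Dubins problem in space. A point moves forward with unit speed along a curve of curvature at most one. Its initial and terminal positions and directions are given, and the curve should be as short as possible. As an optimal control problem, this reads:
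\begin{align}
&\dot x=n,\qquad |\dot n|\le1,\qquad (x,n)\in\R^N\times S^{N-1},\label{sys}\\
&x(0)=0,\quad n(0)=n_0,\qquad x(T)=x_1,\quad n(T)=n_1,\label{bound}\\
&T\to\min.\label{T}
\end{align}
The problem is invariant under the group of motions $\SE(N)$. For $N=2$ the state space is the group $\SE(2)$ itself.

The problem goes back to Markov~\cite{markov}. Dubins~\cite{dubins} proved existence of solutions in every dimension and found their form in the plane. The planar optimal synthesis was constructed in~\cite{bsbl}. For $N=3$, Sussmann~\cite{sussmann} proved that a shortest path has one of three forms: CSC, CCC (C denotes a circular arc and S a segment, possibly of zero length), or a so-called helicoidal arc. He also showed that helicoidal arcs do occur as shortest paths. These conditions are only necessary, and they leave many candidates. For instance, up to seven CSC paths can satisfy the same boundary conditions~\cite{baez}. For the related problem of minimizing the maximal curvature at fixed length, Moser~\cite{moser} derived the differential equations of extremals and a pointwise sufficient condition for optimality. To our knowledge, no uniqueness theorem and no criterion of optimality were known for problem~\eqref{sys}--\eqref{T} with $N\ge3$.

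A model for the answer is provided by Sachkov's solution of the sub-Riemannian problem on $\SE(2)$~\cite{sachkov}. There the cut time equals the first Maxwell time of a group of reflections, and no conjugate point comes earlier. That paper expresses the expectation that symmetries govern other invariant problems too, and points to robotics as a field of application. The expectation was confirmed for the Cartan group in~\cite{cartan}. For extremals of sub-Riemannian problems on the space of positions and directions in higher dimensions, see~\cite{duits,bjt}.

We obtain the following results for $N\ge3$.
\begin{enumerate}
\item The shortest path is unique up to the isometries that fix $n_0,n_1,x_1$ (Th.~\ref{th:unique}). In particular, two shortest paths can meet only when these vectors are coplanar.
\item A path without full circles is shortest if and only if it passes an explicit second order test and its boundary conditions are not satisfied by a shorter segment or a shorter dilated abnormal extremal (Th.~\ref{th:crit}). This determines the cut time of normal helicoidal extremals (Th.~\ref{th:cut}).
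\item For $|x_1|>4\pi$ the shortest paths are exactly the CSC paths that satisfy the elementary condition~\eqref{csctest} (Th.~\ref{th:far}).
\item The minimal length is the first $T$ at which the value of a semidefinite program is at most one (Th.~\ref{th:sdp}).
\end{enumerate}
For $|x_1|\le4\pi$ the comparison with abnormal extremals is in general a system of transcendental equations, and we do not reduce it to a closed formula.

The method differs from that of~\cite{sachkov}, since we do not compute the Jacobian of the exponential mapping. Shortest paths are at most three-dimensional, so they remain shortest when dimensions are added to the space. Variations in the new dimensions show that a certain scalar quadratic form is nonnegative (Section~\ref{sec:extr}). The same form then serves as a global certificate (Section~\ref{sec:comp}). This principle is familiar in finite dimensions from the trust region problem~\cite{more} and from low-rank semidefinite programming~\cite{burer}. The sign of the form is determined in Section~\ref{sec:conj}, and the optimal control problem is treated in Section~\ref{sec:sol}.

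\section{Extremal trajectories}\label{sec:extr}

\subsection{General facts}

A \emph{path} of length $T$ is given by its unit tangent, a Lipschitz mapping $n:[0,T]\to S^{N-1}$. We put $x(t)=\int_0^tn$. The \emph{curvature} of the path is the Lipschitz constant of $n$; it is at most one unless stated otherwise. The \emph{data} of the path are $q=(n_0,n_1,x_1)=(n(0),n(T),x(T))$. Throughout, $N\ge3$, and the trivial data $x_1=0$, $n_1=n_0$ are excluded. We regard $\R^N$ as a subspace of $\R^{N+k}$.

Any data are realized by some path~\cite{dubins}. Paths of bounded length and curvature with given data form a compact set by the Arzel\`a--Ascoli theorem. So all extremal problems below have solutions. A \emph{full circle} in a path is a unit circle traversed once. It can be deleted without changing the data, so shortest paths contain none.

A nonzero pair $(p,h)\in\R^N\times\R$ is called a \emph{multiplier} of a path $n$ if the functions
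\[
\mu=h-p\cdot n,\qquad \lam=2\mu-h
\]
satisfy
\begin{equation}\label{ext}
\mu\ge0,\qquad \mu\,(|\dot n|-1)=0,\qquad Ln=p,\qquad\text{where } L\psi=-(\mu\dot\psi)\dot{}-\lam\psi .
\end{equation}
The last equation is understood in the weak sense; it implies that $\xi=\mu\dot n$ is of class $C^1$. A path with a multiplier is an \emph{extremal}. It is \emph{normal} if $h>0$ and \emph{abnormal} if $h=0$.

Consider the quadratic form of the operator $L$ and the space of scalar functions
\[
Q(\psi)=\int_0^T(\mu\dot\psi^2-\lam\psi^2)\,dt,\qquad
X=\Big\{\psi\in H^1_0(0,T)\ \Big|\ \int_0^T\psi\,dt=0\Big\}.
\]
For vector functions, $Q$ denotes the sum over the components. We call an extremal \emph{taut} if it has a multiplier for which $Q\ge0$ on $X$.

\subsection{Necessary conditions}

For a path $n$ with data $q$ and length $T$, and for $\eps>0$, we consider three kinds of optimality:
\begin{itemize}
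\item[$(O_-)$] no path with data $q$ has length in $(T-\eps,T)$;
\item[$(O_+)$] no path with data $q$ has length in $(T,T+\eps)$;
\item[$(O_0)$] no path with data $q$ and length in $(T-\eps,T+\eps)$ has curvature less than one.
\end{itemize}

\begin{proposition}\label{prop:pmp}
If $(O_-)$, $(O_+)$ or $(O_0)$ holds in $\R^N$, then $n$ has a multiplier with $h\ge0$, $h\le0$ or $h=0$ respectively. If the condition holds in $\R^{N+k}$ for all $k$, then this multiplier can be chosen so that $Q\ge0$ on $X$.
\end{proposition}

\begin{proof}
Let the condition hold in $\R^{N+k}$, $k\ge0$. Take $\psi_1,\dots,\psi_k\in X\cap C^1[0,T]$. For small $r_j\ge0$ and a curve $\nu:[0,T]\to S^{N-1}$, put
\[
w=(\sqrt{r_1}\,\psi_1,\dots,\sqrt{r_k}\,\psi_k),\qquad m=(\sqrt{1-|w|^2}\,\nu,\ w)\in S^{N+k-1}.
\]
Then
\[
|\dot m|^2=(1-|w|^2)|\dot\nu|^2+|\dot w|^2+\frac{(w\cdot\dot w)^2}{1-|w|^2}.
\]
So for $\rho,\kappa$ close to $1$ the inequality $|\dot m|\le\rho\kappa$ is equivalent to $|\dot\nu|\le\theta$. Here $\theta$ is continuous in $t$ and smooth in $(r,\rho,\kappa)$. It equals $\rho\kappa$ at $r=0$, and
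\[
\partial\theta/\partial r_j=(\psi_j^2-\dot\psi_j^2)/2\qquad\text{at } r=0,\ \rho=\kappa=1 .
\]
Consider the following system, whose control is a skew-symmetric matrix $\Omega$ of operator norm at most one:
\[
\dot\nu=\theta\,\Omega\nu,\quad \dot y=\rho\sqrt{1-|w|^2}\,\nu,\qquad
(y,\nu)(0)=(0,n_0),\quad (y,\nu)(T)=(x_1,n_1).
\]
Each solution gives a path $m(t/\rho)$ in $\R^{N+k}$ with data $q$, length $\rho T$ and curvature at most $\kappa$. Hence $\nu=n$, $r=0$, $\rho=\kappa=1$ is optimal for one of three problems: minimize $\rho$ with $\kappa=1$; maximize $\rho$ with $\kappa=1$; minimize $\kappa$ with $\rho$ free near $1$.

We apply the Pontryagin Maximum Principle, treating the parameters as constant state variables~\cite[Ch.~22]{clarke}. The Hamiltonian is
\[
H=\rho\sqrt{1-|w|^2}\,p\cdot\nu+\theta\,\xi\cdot\Omega\nu,\qquad \xi\perp\nu,
\]
with constant $p$. Put $\mu=|\xi|$. The maximum condition gives $\xi=\mu\dot n$, $\mu(|\dot n|-1)=0$ and $\Omega\xi=-\mu n$. The adjoint equation on the sphere is $\dot\xi=-p-(\mu-p\cdot n)n$. The maximized Hamiltonian $h=\mu+p\cdot n$ is constant. This is~\eqref{ext}.

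Let $p_0\ge0$ be the multiplier of the cost. Since $\partial_\rho H=h$ and $\partial_\kappa H=\mu$, the transversality conditions in the three problems are
\[
hT=p_0;\qquad hT=-p_0;\qquad h=0,\quad \int_0^T\mu\,dt=p_0 .
\]
They give the sign of $h$. They also show that $(p,h)\ne0$, because otherwise all multipliers would vanish. The transversality condition for $r_j\ge0$ is
\[
0\ge\int_0^T\partial_{r_j}H\,dt=\frac12\int_0^T\big(\mu(\psi_j^2-\dot\psi_j^2)-(p\cdot n)\psi_j^2\big)\,dt=-\frac12Q(\psi_j).
\]

For fixed $n$, the multipliers with $|p|^2+h^2=1$ and the required sign of $h$ form a compact set. Each inequality $Q(\psi)\ge0$ defines a closed subset of it. If the condition holds for all $k$, any finitely many of these subsets, with $\psi\in X\cap C^1$, have a common point. So all of them do. It remains to note that $X\cap C^1$ is dense in $X$.
\end{proof}

\subsection{Types of extremals}

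For $N=3$ the following description is due to Sussmann~\cite{sussmann}. We need it in all dimensions.

\begin{lemma}\label{lem:types}
An extremal with multiplier $(p,h)$ belongs to one of the following types.
\begin{itemize}
\item[{\rm(H)}] $\mu>0$ on $[0,T]$. Then $n$ is analytic, $|\dot n|=1$, and $n(t)\in\spn(p,n(0),\dot n(0))$. The path is either a circular arc or nonplanar. In the latter case it is called helicoidal.
\item[{\rm(C)}] $\mu$ has a zero and $|h|<|p|$. The path lies in a plane containing $p$ and consists of finitely many arcs of unit circles. The sense of rotation changes exactly at the interior zeros of $\mu$.
\item[{\rm(S)}] $\mu$ has a zero and $h=|p|$. If the path contains no full circle, then it is a CSC path whose segment has the direction of $p$.
\item[{\rm(L)}] $h=-|p|$. Then $\mu\equiv0$ and the path is a segment.
\end{itemize}
Thus an extremal lies in a three-dimensional subspace if it contains no full circle or if $h\le0$.
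\end{lemma}

\begin{proof}
Where $\mu>0$, we have the analytic system $\dot n=\xi/\mu$, $\dot\xi=-p-\lam n$. For given $\mu$ it is linear. This gives (H).

Let $\mu$ have a zero. Then $p\neq0$ and $|h|\le|p|$. Denote by $P$ the orthogonal projection onto $p^\perp$. The bivector $W=Pn\wedge P\xi$ is constant by the equations, so it is zero. Hence on each component of $\{\mu>0\}$ the vector $Pn$ stays on a line. There $n$ moves with unit speed along a great circle through $\pm p/|p|$.

If $|h|<|p|$, then $\dot\xi=-p+hn\ne0$ at the zeros of $\mu$, so they are isolated. At these zeros $Pn\ne0$, so adjacent arcs lie in the same plane. The motion reverses because $\mu\ge0$. If $h=|p|$, then $\mu=0$ only at $n=p/|p|$, and an arc between two zeros is a full circle. If $h=-|p|$, then $\mu\ge0$ forces $n\equiv-p/|p|$.
\end{proof}

Taking the scalar product of~\eqref{ext} with $p$, we get
\begin{equation}\label{mueq}
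(\mu\dot\mu)\dot{}=|p|^2+(2\mu-h)(h-\mu).
\end{equation}
For abnormal extremals with $|p|=1$ this gives $\mu^2=\frac12+A\cos(2t+\phi)$, $0\le A\le\frac12$. For helicoidal extremals we have $p\ne0$ and $\mu\ge|W|>0$. So they extend to all $t>0$.

A CSC path with arcs $\a,\b\in[0,2\pi)$ and a segment of length $\ell\ge0$ and unit direction $p$ is given by
\[
n=p\cos s+a\sin s,\qquad n=p,\qquad n=p\cos s+b\sin s
\]
on its three pieces. Here $s$ is the distance to the segment, and $a,b$ are unit vectors orthogonal to $p$. Substitution shows that $(p,1)$ is a multiplier, with $\mu=1-\cos s$ on the arcs. The endpoint is
\begin{equation}\label{cscx}
x_1=(\ell+\sin\a+\sin\b)\,p+(1-\cos\a)\,a+(1-\cos\b)\,b .
\end{equation}

\subsection{Independence of the dimension}

Denote by $d(q)$ the minimal length in problem~\eqref{sys}--\eqref{T}. Denote by $\kappa(q,T)$ the least curvature of a path with data $q$ and length at most $T$. In this definition any curvature is allowed, and $\kappa(q,T)=\infty$ if there is no such path.

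\begin{lemma}\label{lem:dim}
\begin{itemize}
\item[$(1)$] The numbers $d(q)$ and $\kappa(q,T)$ do not depend on $N\ge3$.
\item[$(2)$] Every shortest path is a taut extremal with $h\ge0$.
\item[$(3)$] Let $\overline T>d(q)$, and suppose that in no dimension is there a path with data $q$ and length $\overline T$. Then $q$ is the data of a taut extremal with $h\le0$.
\end{itemize}
\end{lemma}

\begin{proof}
By Propos.~\ref{prop:pmp} and Lemma~\ref{lem:types}, a shortest path in $\R^N$ lies in a three-dimensional subspace. This subspace contains $n_0,n_1,x_1$. It can be mapped onto any other such subspace by an isometry that fixes these vectors. So $d(q)$ does not depend on $N$. By dilation the same is true for any positive bound on the curvature, and it is obvious for the bound zero. Hence $\kappa(q,T)$ does not depend on $N$ either.

A shortest path thus satisfies $(O_-)$ in every dimension, which gives (2).

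For (3), take the longest path in $\R^N$ with data $q$ and length at most $\overline T$. Its length is less than $\overline T$, so it satisfies $(O_+)$ in $\R^N$. Therefore it is an extremal with $h\le0$ and lies in a three-dimensional subspace. As before, its length does not depend on $N$. So $(O_+)$ holds in every dimension, and Propos.~\ref{prop:pmp} applies.
\end{proof}

\section{Global comparison with a taut extremal}\label{sec:comp}

Let $n$ be an extremal with multiplier $(p,h)$, and let $\varphi:[0,T]\to\R^{N+k}$ be any Lipschitz mapping with $\varphi(0)=n_0$, $\varphi(T)=n_1$. Since $Ln=p$ and $\mu|\dot n|^2=\mu$, we have the identity
\begin{equation}\label{id}
Q(\varphi-n)=\int_0^T\Big(\mu\,(|\dot\varphi|^2-1)-\lam\,(|\varphi|^2-1)\Big)\,dt-2\,p\cdot\Big(\int_0^T\varphi\,dt-x_1\Big).
\end{equation}

\subsection{Paths of the same length}

\begin{proposition}\label{prop:rigid}
Let $n$ be a taut extremal without full circles. Let $\tn$ be a path, in any dimension, with the same data and the same length. Then $\tn=On$ for an orthogonal transformation $O$ that fixes $n_0,n_1,x_1$.
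\end{proposition}

\begin{proof}
The components of $\delta=\tn-n$ belong to $X$. By~\eqref{id},
\[
0\le Q(\delta)=\int_0^T\mu\,(|\dot{\tn}|^2-1)\,dt\le0 .
\]
Hence $\mu(|\dot{\tn}|-1)=0$, and each component of $\delta$ minimizes $Q$ on $X$. So $L\delta$ is constant, and $L\tn=\tp$ for a constant vector $\tp$.

Differentiating the identity $(\mu\dot{\tn})\cdot\tn=0$, we get $\tp\cdot\tn=\mu-\lam=h-\mu$. Thus $\tn$ satisfies~\eqref{ext} with the pair $(\tp,h)$ and \emph{the same function} $\mu$. By~\eqref{mueq}, $|\tp|=|p|$. So the two extremals are of the same type.

At an instant where $\mu>0$, the triples $(p,n,\dot n)$ and $(\tp,\tn,\dot{\tn})$ have the same Gram matrix. Indeed, $p\cdot n=h-\mu$ and $p\cdot\dot n=-\dot\mu$, and the same holds for $\tn$. Let $O$ map the first triple to the second. Then $On$ and $\tn$ solve the same linear Cauchy problem, so they coincide on the corresponding component of $\{\mu>0\}$.

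This settles type (H). It also settles type (C), where both paths stay in the plane of that arc and reverse at the same instants. Type (L) is trivial. For type (S), both paths are CSC paths with the same $\a,\ell,\b$. If $\a\b=0$, they are congruent. If $\a\b\neq0$, then by~\eqref{cscx} the value of $|x_1|$ determines $a\cdot b$, and again they are congruent.

Finally, $O$ fixes $n_0,n_1,x_1$ because $n$ and $On$ have the same data.
\end{proof}

\subsection{Paths of slightly smaller length}

\begin{lemma}\label{lem:gap}
Let an extremal of length $T$ have a multiplier with $h>0$ and $Q\ge0$ on $X$. Then it satisfies $(O_-)$ in every dimension. The number $\eps$ can be chosen uniformly when $T$, $h$ and $p$ range over compact subsets of $(0,\infty)$, $(0,\infty)$ and $\R^N$.
\end{lemma}

\begin{proof}
Let $\tn$ be a path with the same data and length $T-\Delta$, where $\Delta>0$ is small. Put
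\[
v(t)=1-\frac{6\Delta\,t(T-t)}{T^3},\qquad \varphi(t)=v(t)\,\tn\Big(\int_0^tv\Big).
\]
Then $\varphi(0)=n_0$, $\varphi(T)=n_1$ and $\int_0^T\varphi=x_1$. Moreover, $|\varphi|=v$ and $|\dot\varphi|^2\le\dot v^2+v^4$. Using~\eqref{id} and $\lam=2\mu-h$, we obtain
\[
0\le Q(\varphi-n)\le\int_0^T\Big(\mu\big(\dot v^2+(v^2-1)^2\big)+h\,(v^2-1)\Big)\,dt=-2h\Delta+O(\Delta^2).
\]
The remainder is uniform in the stated sense. So $\Delta$ cannot be small.
\end{proof}

\section{Conjugate points}\label{sec:conj}

In this section we find which extremals are taut.

\subsection{Helicoidal extremals}

For a helicoidal extremal in $\R^3$, denote
\[
D(t)=\det\big(n(0),\,n(t),\,x(t)\big).
\]

\begin{proposition}\label{prop:hel}
A helicoidal extremal is taut on $[0,T]$ if and only if $D(t)\ne0$ for all $t\in(0,T)$. Moreover, $D(t)\neq0$ for small $t>0$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:types}, every multiplier of this path has $\mu>0$. Fix one. The solutions of $L\psi=\operatorname{const}$ form a three-dimensional space. The components of $n$ are linearly independent, so they are a basis of it. Denote by $X_t$ the space $X$ for the interval $[0,t]$. Then $D(t)=0$ if and only if $X_t$ contains a nonzero solution.

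Let $e(t)$ be the minimum of $Q$ on $\{\psi\in X_t\mid\|\psi\|_{L^2}=1\}$. It is attained, continuous in $t$, and positive for small $t$. If $e(T)<0$, then $e(t)=0$ for some $t<T$. The corresponding minimizer is a solution, so $D(t)=0$.

Conversely, let $D(t)=0$, and let $\psi\in X_t$ be a nonzero solution. Then $Q(\psi)=0$, which is impossible for small $t$. Suppose that $t<T$ and $e(T)\ge0$. Then $\psi$, extended by zero, minimizes $Q$ on $X_T$. So it is a solution on $[0,T]$ that vanishes on an interval. Hence $\psi=0$, a contradiction.
\end{proof}

We denote the first positive root of $D$ by $\tmax$. At this instant the data become coplanar. The reflection in their plane gives a different path with the same data and length. So $\tmax$ is the first Maxwell time for reflections.

\subsection{Extremals made of arcs and segments}

Consider a multiplier of type (C) or (S) for a path without full circles. Normalize it by
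\[
|p|=1,\qquad h=-\cos\sigma,\qquad \sigma\in(0,\pi].
\]
The zeros of $\mu$ cut the path into circular arcs of lengths $\a_i\le2\sigma$ and, for $\sigma=\pi$, possibly one segment. Let $\ell$ be the length of the segment, with $\ell=0$ if there is none.

\begin{proposition}\label{prop:arcs}
We have $Q\ge0$ on $X$ if and only if one of the following conditions holds:
\begin{itemize}
\item[$(1)$] $\a_i\le\sigma$ for all $i$;
\item[$(2)$] one of the $\a_i$ is greater than $\sigma$, all the others are less than $\sigma$, and
\[
G:=\ell+\sum_i\frac{1-\cos\a_i}{\sin(\sigma-\a_i)}\le0 .
\]
\end{itemize}
\end{proposition}

\begin{proof}
Let $Y$ be the space of functions that are of class $H^1$ on each piece and vanish at those of the points $0,T$ where $\mu>0$. Jumps between the pieces are allowed. Near a zero $t_*$ we have $\mu\le|t-t_*|$. So logarithmic cutoff functions $\chi$ that vanish near $t_*$ make $\int\mu\dot\chi^2$ arbitrarily small. After cutting off, the mean can be restored by a small multiple of a fixed function. It follows that $Q\ge0$ on $X$ if and only if $Q\ge0$ on the subspace $Y_0\subset Y$ of functions with zero mean. On $Y$, the form $Q$ is an orthogonal sum over the pieces.

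On the segment, $Q(\psi)=\int\psi^2$; there we put $g=1$. On an arc of length $\a$ we can write
\[
n=-p\cos s+a\sin s,\qquad \mu=\cos s-\cos\sigma,\qquad s\in[\sigma-\a,\sigma],
\]
where $a\perp p$ and $s=\pm t+\operatorname{const}$. By~\eqref{ext}, $L\sin s=0$ and $L\cos s=-1$. Take $\psi\in Y$, and require in addition that $\psi=0$ at $s=0$ if this point lies in the interval. Then Jacobi's identity gives, on this arc,
\[
Q(\psi)=\int\mu\,\sin^2s\,\Big(\frac{d}{ds}\frac{\psi}{\sin s}\Big)^2ds\ge0 .
\]
The boundary terms $\mu\psi^2\cot s$ vanish; for $\sigma=\pi$ we use that the zero of $\mu$ is double. Thus the arc has index $0$ if $\a\le\sigma$, and index at most $1$ otherwise.

For $\a\ne\sigma$, the function $g=\cot(\sigma-\a)\sin s-\cos s$ satisfies $Lg=1$ and vanishes at $s=\sigma-\a$. Hence on this arc
\[
Q(g,\psi)=\int\psi\quad(\psi\in Y),\qquad Q(g)=\int g=\frac{1-\cos\a}{\sin(\sigma-\a)} .
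\]
The last number is negative for $\a>\sigma$, so in this case the index equals $1$. For $\a=\sigma$, the function $\sin s$ on this arc belongs to $Y$, has $Q=0$, and has nonzero mean.

Now condition (1) gives $Q\ge0$ on all of $Y$. If one arc is longer than $\sigma$ and another has length at least $\sigma$, then a combination of the above functions on these two arcs has zero mean and $Q<0$.

In the remaining case $Q$ has index $1$ on $Y$. The function $g$ is defined on all pieces, $Q(g,\psi)=\int\psi$, and $Q(g)=G$. We use the standard argument for a form restricted to a hyperplane, cf.~\cite{maddocks}.

Let $G>0$. Take $\psi\in Y$ with $Q(\psi)<0$. Then $\psi-(\int\psi/G)\,g$ lies in $Y_0$, and its value of $Q$ is $Q(\psi)-(\int\psi)^2/G<0$.

Let $G\le0$, and suppose that $Q(\psi)<0$ for some $\psi\in Y_0$. Take $\chi\in Y$ with $\int\chi=1$. Then
\[
Q(g-\eps\chi)=G-2\eps+O(\eps^2),\qquad Q(g-\eps\chi,\psi)=O(\eps).
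\]
For small $\eps>0$ the form is negative definite on $\spn(\psi,g-\eps\chi)$. This contradicts the index being $1$.
\end{proof}

For a CSC path with the multiplier $(p,1)$ we have $\sigma=\pi$, and the test reads
\begin{equation}\label{csctest}
\max(\a,\b)\le\pi\qquad\text{or}\qquad
\Big[\ \min(\a,\b)<\pi<\max(\a,\b),\quad \ell+\tan\frac\a2+\tan\frac\b2\le0\ \Big].
\end{equation}
In particular, a single circular arc of length less than $2\pi$ is taut.

For a CCC path with arcs $\a,2\sigma,\b$, where $\a,\b>0$ and $\sigma<\pi$, the test reads
\begin{equation}\label{ccctest}
\a,\b<\sigma,\qquad \frac{1-\cos\a}{\sin(\sigma-\a)}+\frac{1-\cos\b}{\sin(\sigma-\b)}\le2\sin\sigma .
\end{equation}

\subsection{General bound of length}

\begin{lemma}\label{lem:4pi}
Let $Q\ge0$ on $X$ for a multiplier of an extremal of length $T$. Then the multiplier is not of type {\rm(L)}. If it is of type {\rm(H)} or {\rm(C)}, then $T\le4\pi$.
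\end{lemma}

\begin{proof}
For type (L) we have $\mu=0$ and $\lam>0$, so $Q$ is negative definite. If $p=0$, then $Q=h\int(\dot\psi^2-\psi^2)$, and the function $\sin(2\pi t/T)$ gives $T\le2\pi$.

Otherwise $n$ is a piecewise analytic curve of length $T$ on a two-dimensional sphere. For almost every unit vector $a$ we have $a\cdot p\ne0$, and $f=a\cdot n$ has finitely many zeros, at each of which it changes sign.

Suppose that $f$ has five zeros. Let $f_1,\dots,f_4$ be its restrictions to four consecutive nodal intervals, extended by zero. Since $Lf=a\cdot p$, we have $Q(f_j)=(a\cdot p)\int f_j$. These four numbers alternate in sign, so two of them are negative. A combination of the two corresponding functions has zero mean and $Q<0$, a contradiction.

So almost every great circle meets $n$ at most four times. By Crofton's formula, $T$ equals $\pi$ times the mean number of intersections. Hence $T\le4\pi$.
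\end{proof}

In particular, $0<\tmax\le4\pi$ for every helicoidal extremal.

\section{Solution to optimal control problem}\label{sec:sol}

\subsection{Uniqueness}

\begin{theorem}\label{th:unique}
Let $N\ge3$. For any data $q$, the shortest paths form one orbit of the group of orthogonal transformations that fix $n_0,n_1,x_1$. In particular:
\begin{itemize}
\item[$(1)$] if $n_0,n_1,x_1$ are linearly independent, there is exactly one shortest path;
\item[$(2)$] if $N=3$ and they span a plane, there is either one shortest path, lying in this plane, or exactly two, which are mirror images in it.
\end{itemize}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:dim}, a shortest path is a taut extremal. It contains no full circle, so Propos.~\ref{prop:rigid} applies to any other shortest path. In case (1) the path lies in $\spn(n_0,n_1,x_1)$ by Lemma~\ref{lem:types}, so the group fixes it. In case (2) the group consists of the identity and one reflection.
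\end{proof}

\subsection{Criterion of optimality}

We call a path an \emph{abnormal arc} if it is a segment or a taut abnormal extremal dilated by a factor $R\ge1$. Its curvature is $0$ or $1/R$ respectively.

\begin{theorem}\label{th:crit}
A path $n$ of length $T$ with data $q$ is shortest if and only if the following conditions hold:
\begin{itemize}
\item[$(a)$] $n$ is a taut extremal without full circles;
\item[$(b)$] no abnormal arc with data $q$ has length less than $T$.
\end{itemize}
\end{theorem}

Condition $(a)$ is decided by Propos.~\ref{prop:hel} and~\ref{prop:arcs}.

\begin{proof}
Necessity of $(a)$ follows from Lemma~\ref{lem:dim}, and necessity of $(b)$ is obvious.

Let $(a)$ hold, and suppose that $n$ is not shortest. Then $n$ is not a segment, so its curvature equals $1$. Put $\kappa_*=\kappa(q,T)\le1$. Let $n_*$ be a shortest path among those with data $q$ and curvature at most $\kappa_*$. Its length $T_*$ is at most $T$, and its curvature equals $\kappa_*$.

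We claim that $T_*<T$. For $\kappa_*=1$ this holds because $n$ is not shortest. For $\kappa_*<1$, the equality $T_*=T$ would make $n_*$ congruent to $n$ by Propos.~\ref{prop:rigid}, whereas their curvatures differ.

If $\kappa_*=0$, then $n_*$ is a segment. Let $\kappa_*>0$. By Lemma~\ref{lem:dim}(1), in no dimension is there a path with data $q$, length at most $T$ and curvature less than $\kappa_*$. Since $T_*<T$, the path $n_*$ rescaled to curvature $1$ satisfies $(O_0)$ in every dimension. By Propos.~\ref{prop:pmp} it is a taut abnormal extremal. In both cases $(b)$ fails.
\end{proof}

An abnormal extremal with $|p|=1$ satisfies $p\cdot n=-\mu\le0$, and $\mu$ has only isolated zeros. So $p\cdot x_1<0$. Therefore
\begin{equation}\label{cone}
\text{condition $(b)$ holds automatically if }\ -x_1=c_0n_0+c_1n_1,\quad c_0,c_1\ge0 .
\end{equation}

\subsection{Cut time}

Let $n(t)$, $t\ge0$, be a normal helicoidal extremal. Denote by $q(t)$ the data of its arc on $[0,t]$, and put
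\begin{align*}
\tcut&=\sup\{t>0\mid n|_{[0,t]}\text{ is shortest}\},\\
\tabn&=\inf\{t>0\mid q(t)\text{ is the data of a taut abnormal extremal of length less than }t\},
\end{align*}
with $\inf\emptyset=+\infty$. The abnormal extremals here are not dilated.

\begin{theorem}\label{th:cut}
For every normal helicoidal extremal we have
\[
0<\tcut=\min(\tmax,\tabn)\le4\pi .
\]
\end{theorem}

\begin{proof}
(1) We show that $\tcut>0$. By~\eqref{ext}, $n$ is a geodesic of the metric $(h-p\cdot m)^2|dm|^2$, considered on the set of $m\in S^{N-1}$ with $h-p\cdot m>0$. Let $t$ be small, and let $\tn$ be a path with data $q(t)$ and length $\widetilde t\le t$. It stays near $n(0)$, where the short geodesic $n$ is minimizing. So
\[
h\widetilde t-p\cdot x(t)=\int_0^{\widetilde t}(h-p\cdot\tn)\ge\int_0^{\widetilde t}(h-p\cdot\tn)\,|\dot{\tn}|\ge\int_0^t\mu=ht-p\cdot x(t).
\]
Since $h>0$, we get $\widetilde t\ge t$.

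(2) The inequality $\tcut\le\tabn$ is obvious. The inequalities $\tcut\le\tmax\le4\pi$ follow from Th.~\ref{th:crit}, Propos.~\ref{prop:hel} and Lemma~\ref{lem:4pi}.

(3) Let $t_c=\tcut<\tmax$. We have to show that $\tabn\le t_c$. For $t$ slightly greater than $t_c$, the arc on $[0,t]$ is taut but not shortest. By Lemma~\ref{lem:gap}, $d(q(t))\le t-\eps$ with $\eps>0$ independent of $t$. By compactness, $d(q(t_c))\le t_c-\eps$. Then Th.~\ref{th:crit} gives an abnormal arc $n_*$ with data $q(t_c)$ and length less than $t_c$.

Suppose that the curvature of $n_*$ is less than $1$. Then $n_*$ is generated by a control $\Omega$ of the system $\dot n=\Omega n$, $\dot x=n$ that stays inside the control set. The endpoint mapping of the control and the length is a submersion there. Indeed, a covector annihilating the image of its differential gives a solution of the adjoint equation with $\xi\equiv0$ and $h=0$. Then $p$ is parallel to $n_*$ and orthogonal to it, so $p=0$.

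Hence all data close to $q(t_c)$ are reached by paths whose length is close to that of $n_*$. So the arc on $[0,t]$ is not shortest for $t$ slightly less than $t_c$, a contradiction. Thus $n_*$ has curvature $1$, and $\tabn\le t_c$.
\end{proof}

\subsection{Optimal synthesis for distant points}

\begin{theorem}\label{th:far}
Let $|x_1|>4\pi$. A path with data $q$ is shortest if and only if it is a CSC path whose parameters $\a,\b\in[0,2\pi)$ and $\ell$ satisfy~\eqref{csctest}. Consequently, up to the isometries that fix the data, exactly one CSC path with data $q$ satisfies~\eqref{csctest}.
\end{theorem}

\begin{proof}
Every path with data $q$ is longer than $4\pi$. By Lemmas~\ref{lem:dim} and~\ref{lem:4pi}, a shortest path has a multiplier of type (S) with $Q\ge0$ on $X$. So it is a CSC path, and Propos.~\ref{prop:arcs} gives~\eqref{csctest}.

Conversely, let a CSC path of length $T$ satisfy~\eqref{csctest}. Then $Q\ge0$ on $X$ for the multiplier $(p,1)$. Suppose that $d(q)<T$. By Lemma~\ref{lem:gap}, there is $\overline T\in(d(q),T)$ that is not the length of a path with data $q$ in any dimension. By Lemma~\ref{lem:dim}(3), $q$ is the data of an extremal that has a multiplier with $h\le0$ and $Q\ge0$ on $X$. This multiplier is not of type (S). So the extremal has length at most $4\pi$ by Lemma~\ref{lem:4pi}, a contradiction.

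The last statement follows from Th.~\ref{th:unique}.
\end{proof}

The first alternative in~\eqref{csctest} needs no assumption on the distance.

\begin{proposition}\label{prop:short}
A CSC path with $\a,\b\le\pi$ and $\ell+\sin\a+\sin\b>0$ is shortest.
\end{proposition}

\begin{proof}
The proof of Propos.~\ref{prop:arcs} shows that $Q\ge0$ on all of $H^1_0(0,T)$. Let $\tn$ have the same data and length $T-\Delta$, $\Delta>0$. By~\eqref{cscx}, $p\cdot x_1>0$, so $p\cdot\tn(t_*)>0$ for some $t_*$. Insert a segment of length $\Delta$ into $\tn$ at $t_*$. We obtain a path $\varphi$ of length $T$ with $\int\varphi=x_1+\Delta\,\tn(t_*)$. Then~\eqref{id} gives
\[
0\le Q(\varphi-n)\le-2\Delta\,p\cdot\tn(t_*)<0,
\]
a contradiction.
\end{proof}

\subsection{The minimal length for arbitrary data}

For $T>0$, let $K(T)$ be the infimum of the numbers $K$ for which there is a positive semidefinite kernel $k$ of finite rank on $[0,T]^2$ such that
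\begin{gather*}
k(t,t)=1,\qquad 2-2k(s,t)\le K(s-t)^2,\qquad k(0,T)=n_0\cdot n_1,\\
\int_0^Tk(0,t)\,dt=x_1\cdot n_0,\qquad \int_0^Tk(T,t)\,dt=x_1\cdot n_1,\qquad \int_0^T\!\!\int_0^Tk=|x_1|^2 .
\end{gather*}
These constraints are linear in $(k,K)$, and the rank is not prescribed. So the problem is convex.

\begin{theorem}\label{th:sdp}
For $N\ge3$ and any data, $d(q)=\min\{T>0\mid K(T)\le1\}$.
\end{theorem}

\begin{proof}
The admissible kernels are exactly the functions $k(s,t)=n(s)\cdot n(t)$, where $n$ is a path in some dimension with data $q$, length $T$ and curvature at most $\sqrt K$. So $K(d(q))\le1$. For $T<d(q)$, Lemma~\ref{lem:dim}(1) gives $K(T)\ge\kappa(q,T)^2>1$.
\end{proof}

\subsection{Explicit optimal solutions for special terminal points}

In this subsection $N=3$.

\subsubsection{$n_1=n_0$, \ $x_1=-\ell n_0+y$, \ $\ell>0$, \ $y\perp n_0$, \ $|y|\le4$}

Write $y=2a+2b$ with unit vectors $a,b\perp n_0$. By~\eqref{cscx}, the CSC path with $p=-n_0$ and $\a=\b=\pi$ has these data. By Propos.~\ref{prop:short},
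\[
d(q)=2\pi+\ell .
\]
By Th.~\ref{th:unique}, there is one shortest path for $|y|=4$, and a circle of them for $y=0$. For $0<|y|<4$ there are exactly two. They are nonplanar, although the data are planar.

\subsubsection{$x_1=0$}

Let $\phi\in(0,\pi]$ be the angle between $n_0$ and $n_1$. Define $\eta\in(0,\pi/6]$ by $\sin(\phi/2)=2\sin\eta$, and put $\sigma=\pi-\eta$, $\a=\phi/2-\eta$. Consider the CCC path with arcs $\a,2\sigma,\a$. Its displacement is parallel to $p$ by symmetry, and has length $|4\sin\sigma-2\sin(\sigma-\a)|=0$. The angle between its end directions is $\phi$.

The inequality in~\eqref{ccctest} reduces to $1-\cos\a\le1-\cos2\eta$, that is, to $\phi/2\le3\eta$. This is true because
\[
\sin3\eta=\sin\eta\,(3-4\sin^2\eta)\ge2\sin\eta=\sin(\phi/2).
\]
By Th.~\ref{th:crit} and~\eqref{cone}, this planar loop is shortest in space, and
\[
d(q)=2\pi+\phi-4\arcsin\Big(\frac12\sin\frac\phi2\Big).
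\]
It is the only shortest path for $\phi<\pi$.

\section{Conclusion}

In the Markov--Dubins problem in space, reflections account for all points reached by several shortest paths. In this respect the picture is the same as on $\SE(2)$~\cite{sachkov}. The new feature is that an extremal may also lose optimality to a strictly shorter abnormal arc. Theorems~\ref{th:crit} and~\ref{th:cut} show that there is no other way to lose it.

Two questions remain open. First, the constant $4\pi$ in Th.~\ref{th:far} comes from a rough estimate, and we do not know its best value. Second, we expect that the lengths of paths with given data fill at most two intervals, but we have no proof of this. Such a statement would leave at most two candidates, up to isometries, among the normal taut extremals with given data.

\end{document}
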